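\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mb}{\mathfrak{b}}
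\newcommand{\me}{\mathfrak{e}}
\newcommand{\mf}{\mathfrak{f}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\md}{\mathfrak{d}}

\title[An asymptotic Littlewood--Richardson rule]{An Asymptotic Littlewood--Richardson Rule for General Linear Groups over Local non-Archimedean Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic Jordan--H\"older series of an arbitrary product of $\square$-irreducible representations of general linear groups over a local non-Archimedean field. This includes all products of ladder representations and all RSK-standard modules. A multisegment occurs asymptotically if and only if an inclusion of convex bodies, read off from Jacquet modules, holds. The exponential growth rate of its multiplicity is an infimum over totally positive matrices. For rigid multisegments the inclusion is equivalent to a system of Horn-type inequalities between dimensions of Hom spaces.
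\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F$ be a local non-Archimedean field. By work of Bernstein and Zelevinsky \cite{BZ77,Zel80}, the irreducible smooth representations of the groups $\GL_m(F)$ supported on a fixed cuspidal line are indexed by multisegments $\m$. We write $Z(\m)$ for them and $\times$ for normalised parabolic induction. The \emph{Littlewood--Richardson problem} in this setting asks which $Z(\mk)$ are subquotients of
\begin{equation}\label{eq:product}
Z(\m_1)\times\dots\times Z(\m_k),
\end{equation}
and with what multiplicity.

Most of what is known concerns the socle of a product of two factors, one of which is \emph{$\square$-irreducible}, meaning that its square is irreducible. This socle is irreducible \cite{KKKO15,LM18}. Fischer and Reibnegger \cite{FR26} compute it for permissible pairs of ladders by a variant of the Robinson--Schensted--Knuth (RSK) correspondence. Following work of Lapid and M\'inguez \cite{LM25,LM26}, Droschl \cite{Dro26b} has identified it with a generic extension whenever one of the two multisegments is rigid.

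Much less is known about the other subquotients. Gurevich \cite{Gur21} described them for a product of two ladders. In general they can be computed case by case from Kazhdan--Lusztig polynomials, but this says little about the shape of the answer. For the RSK-standard modules of Gurevich and Lapid \cite{GL21}, which are products of arbitrarily many ladders, the problem is recorded as open in \cite{FR26}. A conjectural description for general products, which its authors call highly speculative, is proposed at the end of \cite{LM25}.

For the classical Littlewood--Richardson coefficients, the question of non-vanishing was settled in two steps. Klyachko \cite{Kly98} described the closed cone spanned by the triples with non-zero coefficient, and Knutson and Tao \cite{KT99} showed that all admissible lattice points of this cone occur. In this paper we carry out the first step for \eqref{eq:product}, for any number of $\square$-irreducible factors and an arbitrary target $Z(\mk)$. We also compute the growth rate of the multiplicities.

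\subsection{The Asymptotic Rule}

We consider multisegments contained in $[1,n]$. Let $u$ be an upper unitriangular real matrix of size $n+1$. The Grothendieck ring is a polynomial ring in the segments, so $Z([a,b])\mapsto u_{a,b+1}$ assigns a number $\pi(u)$ to every representation $\pi$. For a ladder this number is a minor of $u$. If $u$ is totally positive, then $\pi(u)>0$ for all $\pi\neq0$, and therefore
\begin{equation}\label{eq:obvious}
[\Pi:\sigma]\leq\inf_{u\text{ totally positive}}\frac{\Pi(u)}{\sigma(u)}
\end{equation}
for every representation $\Pi$ and every irreducible $\sigma$.

Our main result, Theorem \ref{thm:main}, says that this bound is asymptotically sharp. Suppose that the factors of the product $\Pi$ in \eqref{eq:product} are $\square$-irreducible. Replace $\m_1,\dots,\m_k,\mk$ by multisegments of the form $N\m_1+o(N),\dots,N\mk+o(N)$. Then the largest possible exponential growth rate of the multiplicity is
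\[
h(\Pi,\mk)=\inf_u\Bigl(\log\Pi(u)-\lim_{N\to\infty}\tfrac1N\log Z(N\mk)(u)\Bigr).
\]
If $Z(\mk)$ is $\square$-irreducible, this is the logarithm of the right-hand side of \eqref{eq:obvious}. The rate is either non-negative or $-\infty$. It is non-negative exactly when
\begin{equation}\label{eq:inclusion}
P_\infty(\mk)\subseteq P(\m_1)+\dots+P(\m_k).
\end{equation}
Here $P(\m)$ is a polytope built from the Jacquet module of $Z(\m)$, and $P_\infty(\mk)$ is the limit of $\frac1NP(N\mk)$. For a ladder, $P(\m)$ is the convex hull of the weights of certain skew tableaux.

We draw two consequences. Theorem \ref{thm:cone} describes the closed cone spanned by all pairs consisting of a product of ladders and one of its subquotients. In the interior of this cone the formula for the growth rate holds without any perturbation. Theorem \ref{thm:horn} shows that, for rigid multisegments of matching total length, \eqref{eq:inclusion} is equivalent to the inequalities
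\[
\hom(\n,\mk)\leq\hom(\n,\m_1)+\dots+\hom(\n,\m_k)\qquad\text{for all multisegments }\n,
\]
where $\hom$ is the generic dimension of a Hom space over the preprojective algebra. These inequalities remain sufficient when $\mk$ is not rigid.

Our results are asymptotic. We do not decide which $Z(\mk)$ occur in \eqref{eq:product} itself, and we claim no analogue of the saturation theorem. For factors that are not $\square$-irreducible we treat the powers $Z(\m_i)^{\times N}$ (Proposition \ref{prop:lower}), but not the representations $Z(N\m_i)$.

The proof uses several ideas from elsewhere. The evaluation at totally positive matrices comes from \cite{Lus94,BFZ96}. Hernandez and Leclerc \cite{HL10} observed that multiplication by a large cluster monomial turns a composition series into a Laurent expansion. The passage from numerical inequalities to inequalities between large powers, with the help of an auxiliary factor, is the method of Strassen \cite{Str88} and Fritz \cite{Fri23}. The closest results we know are those of Fritz \cite{Fri24} for representations of $\mathrm{SU}(n)$ and of Fr\'ias-Medina and Magee \cite{FM24} for products of theta functions.

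\subsection{Outline of the Paper}
Section \ref{sec:prelim} fixes notation and states the results we use from representation theory. In Section \ref{sec:constr} we attach polynomials and polytopes to representations. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:appl} applies it to products of ladders and derives the Horn-type inequalities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multisegments}

We fix $n\geq1$ and put $d=n(n+1)/2$. Every finite collection of multisegments lies in $[1,n]$ for some $n$ after a shift, so nothing is lost by the following convention. We write $\N=\{0,1,2,\dots\}$.

\begin{defi}
A \emph{segment} is an integer interval $[a,b]$ with $1\leq a\leq b\leq n$. A \emph{multisegment} is a finite formal sum of segments, and $|\m|$ is the sum of the cardinalities of its segments. A multisegment $[a_1,b_1]+\dots+[a_k,b_k]$ is a \emph{ladder} if $a_1>\dots>a_k$ and $b_1>\dots>b_k$.
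\end{defi}

There are $d$ segments, so multisegments are the points of $\N^d\subseteq\R^d$. Limits such as $\m_N/N\to\m$ are taken in $\R^d$.

If $a<a'\leq b+1\leq b'$, replacing $[a,b]+[a',b']$ by $[a,b']+[a',b]$ is called \emph{union-intersection}. An empty interval is discarded.

\subsection{Representation Theory}

Fix a cuspidal representation $\rho$, and let $Z(\m)$ be the irreducible representation attached to $\m$ and $\rho$ in \cite{Zel80}. The classes of the $Z(\m)$ form a basis of a commutative ring $\cR$, whose product is induced by $\times$. We allow real coefficients.

For $A\in\cR$, let $[A:\sigma]$ be the coefficient of an irreducible $\sigma$ in $A$. We write $A\leq B$ if $[A:\sigma]\leq[B:\sigma]$ for all $\sigma$. This order is preserved under multiplication by elements $\geq0$. By a \emph{representation} we mean a non-zero element $\geq0$ with integer coefficients.

\begin{thm}\label{thm:facts}
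\leavevmode
\begin{enumerate}[a)]
\item \cite{Zel80} The ring $\cR$ is a polynomial ring in the $d$ elements $Z([a,b])$.
\item \cite{Zel80} We have $Z(\m+\n)\leq Z(\m)Z(\n)$. If $Z(\mk)\leq Z(\m)Z(\n)$, then $\mk$ arises from $\m+\n$ by a sequence of union-intersections. Every $Z(\m)$ occurs in a product of $|\m|$ of the cuspidal representations $Z([c,c])$.
\item \cite{LM14} For a ladder $\ml=\sum_i[a_i,b_i]$ we have $Z(\ml)=\det\bigl(Z([a_i,b_j])\bigr)_{i,j}$. Here $Z([a,a-1])=1$, and $Z([a,b])=0$ for $b<a-1$.
\item \cite[\S2.5.1 and Theorem 6.5]{LM25} Let $\ml$ be the ladder of all segments in $[1,n]$ of a given cardinality. Then $Z(\ml)Z(\m)=Z(\ml+\m)$ for all $\m$.
\end{enumerate}
\end{thm}

In \cite{LM25} the ladders of part d) are those attached to the indecomposable projective modules of the preprojective algebra, which we recall in Section \ref{sec:horn}.

\subsection{Square-Irreducible Representations}

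An irreducible $\pi$ is \emph{$\square$-irreducible} if $\pi^2$ is irreducible. Ladder representations have this property \cite{LM18}. The following result is stated in \cite{KKKO18} for quiver Hecke algebras. It is a statement about the ring $\cR$ with its basis, which is the dual canonical basis of type $A_n$ in both settings (see \cite{LNT03}).

\begin{thm}[{\cite[\S3.2 and Corollary 4.1.2]{KKKO18}}]\label{thm:kkko}
Let $\pi$ be $\square$-irreducible. There is a function $\md$ from irreducible representations to $\N$ such that, for irreducible $\sigma,\sigma_1,\sigma_2$,
\begin{enumerate}[a)]
\item $\md(\sigma)=0$ if and only if $\pi\sigma$ is irreducible,
\item $\md(\sigma)\leq\md(\sigma_1)+\md(\sigma_2)$ if $\sigma\leq\sigma_1\sigma_2$, and
\item $\md(\sigma)<\md(\sigma_1)$ if $\sigma\leq\pi\sigma_1$ and $\md(\sigma_1)>0$.
\end{enumerate}
\end{thm}

It follows that a large power of $\pi$ absorbs any small factor.

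\begin{lem}\label{lem:absorb}
Let $\pi=Z(\m)$ be $\square$-irreducible. Then $\pi^N=Z(N\m)$ for all $N$. Moreover, there is $c\in\N$ such that for every multisegment $\mb$ and every $N\geq r:=c|\mb|$,
\[
\pi^NZ(\mb)=\sum_{\me}[\pi^rZ(\mb):Z(\me)]\;Z\bigl((N-r)\m+\me\bigr).
\]
\end{lem}

\begin{proof}
We have $\md(\pi)=0$. If $\md(Z(\me))=0$, then $\pi Z(\me)$ is irreducible, hence equal to $Z(\m+\me)$, and $\md$ vanishes on it by b). By induction $\pi^jZ(\me)=Z(j\m+\me)$ for all $j$. The case $\me=0$ is the first claim.

Let $c$ be the maximum of $\md$ on the $n$ cuspidal representations. Then $\md(Z(\mb))\leq r$ by b). By c), $\md$ vanishes on every irreducible constituent of $\pi^rZ(\mb)$. Now multiply by $\pi^{N-r}$.
\end{proof}

\section{Combinatorial Construction}\label{sec:constr}

In this section we embed $\cR$ into a polynomial ring, in such a way that irreducible representations have non-negative coefficients and all monomials in a full-dimensional cone are irreducible.

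We use $d$ variables $t=(t_{r,c})$, where $r,c\geq1$ and $r+c\leq n+1$. Let $x_c(z)=1+zE_{c,c+1}$ be the elementary matrices of size $n+1$, and put
\[
u(t)=B_1B_2\cdots B_n,\qquad B_r=x_1(t_{r,1})\,x_2(t_{r,2})\cdots x_{n+1-r}(t_{r,n+1-r}).
\]
As $t$ runs over $\R_{>0}^d$, the matrix $u(t)$ runs over the totally positive unitriangular matrices \cite{Lus94,BFZ96}.

\begin{defi}
Let $A\mapsto F_A$ be the ring homomorphism $\cR\to\R[t]$ that sends $Z([a,b])$ to $u(t)_{a,b+1}$. For a representation $\Pi$, let $P(\Pi)\subseteq\R^d$ be the Newton polytope of $F_\Pi$. If $\Pi=Z(\m)$, we write $F_\m$ and $P(\m)$.
\end{defi}

The polynomial $F_\m$ is homogeneous of degree $|\m|$. We write $G\preceq H$ if $H-G$ has non-negative coefficients.

\begin{lem}\label{lem:positive}
For every multisegment $\m$, the coefficients of $F_\m$ lie in $\N$.
\end{lem}

\begin{proof}
The Jacquet functors define a ring homomorphism $\cR\to\cR\otimes\cR$ that sends representations to representations, and sends $Z([a,b])$ to $\sum_{j=a-1}^bZ([a,j])\otimes Z([j+1,b])$, see \cite{Zel80}. Fix $c$ and keep only the terms whose second factor is supported at $c$. The irreducible representations supported at $c$ are the powers $Z([c,c])^j$, and we replace these by $z^j$.

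This gives a ring homomorphism $\cR\to\cR[z]$ that preserves positivity and integrality. On the matrix $X=(Z([a,b-1]))_{1\leq a,b\leq n+1}$ it acts by $X\mapsto Xx_c(z)$. The map $A\mapsto F_A$ is a composition of $d$ such homomorphisms, followed by the substitution $X\mapsto1$. The latter kills every $Z(\m)$ with $\m\neq0$.
\end{proof}

For ladders the polynomial is a generating function of tableaux.

\begin{defi}
Let $\ml=\sum_i[a_i,b_i]$ be a ladder with $a_1>a_2>\cdots$. A \emph{tableau of shape $\ml$} is a family of integers $r_{i,c}$, for $c\in[a_i,b_i]$, such that
\[
1\leq r_{i,c}\leq n+1-c,\qquad r_{i,c}\leq r_{i,c+1},\qquad r_{i,c}<r_{i+1,c-1}
\]
whenever the entries exist. Its \emph{weight} is the exponent vector of $\prod_{i,c}t_{r_{i,c},c}$.
\end{defi}

\begin{lem}\label{lem:tableaux}
For a ladder $\ml$, the coefficient of $t^\alpha$ in $F_\ml$ is the number of tableaux of shape $\ml$ and weight $\alpha$.
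\end{lem}

\begin{proof}
The entry $u(t)_{a,b+1}$ is the weighted sum of paths from height $a$ to height $b+1$ in the planar network of the product $B_1\cdots B_n$. A path is determined by the blocks $r_a\leq\dots\leq r_b$ in which it makes its steps. Consider paths from $a_i$ to $b_i+1$ for all $i$. They are disjoint exactly when, at every height $c$ visited by paths $i$ and $i+1$, the first leaves before the second arrives. This means $r_{i,c}<r_{i+1,c-1}$. The claim follows from Theorem \ref{thm:facts} c) and the Lindstr\"om--Gessel--Viennot lemma.
\end{proof}

\begin{ex}\label{ex:running}
As a running example take $n=3$, the ladder $\ml=[2,3]+[1,2]$, and
\[
\Pi=Z([1,1])\times Z([2,2])\times Z([2,2])\times Z([3,3]).
\]
There is a single tableau of shape $\ml$, and
\[
F_\ml=t_{1,2}t_{1,3}t_{2,1}t_{2,2},\qquad
F_\Pi=(t_{1,1}+t_{2,1}+t_{3,1})(t_{1,2}+t_{2,2})^2\,t_{1,3}.
\]
\end{ex}

More generally, for $1\leq k\leq a\leq n$ consider the ladder
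\[
\mt_{k,a}=[a,n]+[a-1,n-1]+\dots+[a-k+1,n-k+1].
\]
In a tableau of this shape, the entries of the $i$-th segment are at least $i$ by the strict inequalities. They are at most $i$ by the bound on the last entry. So there is exactly one tableau. We call its weight $\epsilon_{k,a}$ and put
\[
\Gamma=\sum_{k,a}\N\,\epsilon_{k,a}\subseteq\Z^d .
\]

\begin{lem}\label{lem:monomial}
\leavevmode
\begin{enumerate}[a)]
\item The vectors $\epsilon_{k,a}$ form a basis of $\Z^d$. In particular, for every finite $S\subseteq\Z^d$ there is $\gamma\in\Gamma$ with $\gamma+S\subseteq\Gamma$.
\item The map $A\mapsto F_A$ is injective.
\item For $\gamma=\sum g_{k,a}\epsilon_{k,a}\in\Gamma$ put $\mt_\gamma=\sum g_{k,a}\mt_{k,a}$ and $T_\gamma=Z(\mt_\gamma)$. Then $F_{T_\gamma}=t^\gamma$. In particular $T_\gamma T_{\gamma'}=T_{\gamma+\gamma'}$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Put $\epsilon_{0,a}=0$. Then $\epsilon_{k,a}-\epsilon_{k-1,a}$ is the sum of the unit vectors with indices $(k,c)$, where $a-k+1\leq c\leq n-k+1$. Taking differences in $a$ yields all $d$ unit vectors. For the second claim, take a large multiple of $\sum\epsilon_{k,a}$.

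b) By a), the image contains $d$ algebraically independent monomials, and $\cR$ is a polynomial ring in $d$ variables.

c) The product of the $Z(\mt_{k,a})^{g_{k,a}}$ is mapped to $t^\gamma$. Each of its irreducible constituents is mapped to a non-zero element of $\N[t]$, so there is only one. By Theorem \ref{thm:facts} b) it is $T_\gamma$.
\end{proof}

In particular the length of a representation $\Pi$ is at most $F_\Pi(1,\dots,1)$. A cuspidal representation has value at most $n$ at this point. Hence
\begin{equation}\label{eq:length}
\operatorname{length}(\Pi)\leq F_\Pi(1,\dots,1)\leq n^{|\m_1|+\dots+|\m_k|}\qquad\text{for }\Pi=Z(\m_1)\cdots Z(\m_k).
\end{equation}

We now pass to large multiples of a multisegment. For a compact convex set $P\subseteq\R^d$ let $p_P(s)=\max_{\alpha\in P}\langle s,\alpha\rangle$ be its support function. Write $t=e^s$ coordinatewise. Since $F_\Pi\in\N[t]$, we have
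\begin{equation}\label{eq:tropical}
p_{P(\Pi)}(s)\leq\log F_\Pi(e^s)\leq p_{P(\Pi)}(s)+\log F_\Pi(1,\dots,1).
\end{equation}
Theorem \ref{thm:facts} b) gives $F_{\m+\n}\preceq F_\m F_\n$. So the limit in the next definition exists by Fekete's lemma, and it is finite by \eqref{eq:tropical}.

\begin{defi}
For a multisegment $\mk$, a representation $\Pi$ and $t\in\R_{>0}^d$ put
\begin{align*}
\ell_\mk(t)&=\lim_{N\to\infty}\tfrac1N\log F_{N\mk}(t)=\inf_{N\geq1}\tfrac1N\log F_{N\mk}(t),\\
P_\infty(\mk)&=\bigcap_{N\geq1}\tfrac1NP(N\mk),\\
h(\Pi,\mk)&=\inf_{t\in\R_{>0}^d}\bigl(\log F_\Pi(t)-\ell_\mk(t)\bigr)\in\R\cup\{-\infty\}.
\end{align*}
\end{defi}

If $Z(\mk)$ is $\square$-irreducible, then $\ell_\mk=\log F_\mk$ and $P_\infty(\mk)=P(\mk)$ by Lemma \ref{lem:absorb}. To measure errors we use the Laurent polynomial
\[
U=\prod_{r,c}\bigl(t_{r,c}^{-1}+1+t_{r,c}\bigr),
\]
which satisfies $\log U(e^s)\geq\max(1,\|s\|_1)$.

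\begin{lem}\label{lem:limit}
Let $\mk$ be a multisegment and $\Pi$ a representation.
\begin{enumerate}[a)]
\item For fixed $t\in\R_{>0}^d$, the function $\m\mapsto\log F_\m(t)$ is Lipschitz. Hence $\mk_N/N\to\mk$ implies $\frac1N\log F_{\mk_N}(t)\to\ell_\mk(t)$.
\item We have $h(\Pi,\mk)>-\infty$ if and only if $P_\infty(\mk)\subseteq P(\Pi)$.
\item For every $\delta>0$ there are arbitrarily large $M$ such that $\frac1M\log F_{M\mk}\leq\ell_\mk+\delta\log U$ on all of $\R_{>0}^d$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Let $\Delta$ be a segment and let $\ml$ be the ladder of all segments of the same cardinality. By Theorem \ref{thm:facts} b) and d),
\[
F_{\m+\Delta}\preceq F_\m F_\Delta\qquad\text{and}\qquad F_\m F_\ml=F_{\m+\ml}\preceq F_{\m+\Delta}F_{\ml-\Delta}.
\]
So $\log F_{\m+\Delta}(t)-\log F_\m(t)$ is bounded independently of $\m$.

b) Put $f_j(s)=\frac1{j!}\log F_{j!\mk}(e^s)$, and let $p_j$ be the support function of $\frac1{j!}P(j!\mk)$. The functions $f_j$ decrease to $f(s)=\ell_\mk(e^s)$. The polytopes decrease to $P_\infty(\mk)$, so this set is non-empty and the $p_j$ decrease to its support function $p$. With $\kappa=|\mk|\log n$, the bounds \eqref{eq:length} and \eqref{eq:tropical} give
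\[
p_j\leq f_j\leq p_j+\kappa,\qquad\text{and hence}\qquad p\leq f\leq p+\kappa .
\]
Thus $\log F_\Pi(e^s)-f(s)$ differs from $p_{P(\Pi)}(s)-p(s)$ by a bounded function. The latter difference is positively homogeneous. It is therefore bounded below if and only if it is non-negative, which means that $P_\infty(\mk)\subseteq P(\Pi)$.

c) The functions $f$ and $p$ are finite and convex, hence continuous. By Dini's theorem, both sequences converge uniformly on compact sets. So for large $j$ we have $p_j(s)\leq p(s)+\frac\delta2\|s\|_1$ for all $s$. If $\|s\|_1\geq2\kappa/\delta$, this gives
\[
f_j(s)-f(s)\leq\tfrac\delta2\|s\|_1+\kappa\leq\delta\log U(e^s).
\]
On the remaining bounded set we have $f_j-f\leq\delta\leq\delta\log U$ for large $j$. Take $M=j!$.
\end{proof}

\section{Main Theorem}\label{sec:main}

An \emph{approximation} of a tuple $(\m_1,\dots,\m_k,\mk)$ is a sequence of tuples of multisegments $(\m_{1,N},\dots,\m_{k,N},\mk_N)$ with $\m_{i,N}/N\to\m_i$ and $\mk_N/N\to\mk$. Its \emph{multiplicities} are the numbers
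\[
c_N=\bigl[Z(\m_{1,N})\times\dots\times Z(\m_{k,N}):Z(\mk_N)\bigr].
\]
We set $\log0=-\infty$.

\begin{thm}\label{thm:main}
Let $Z(\m_1),\dots,Z(\m_k)$ be $\square$-irreducible, let $\Pi$ be their product, and let $\mk$ be any multisegment.
\begin{enumerate}[a)]
\item Every approximation satisfies $\limsup\frac1N\log c_N\leq h(\Pi,\mk)$.
\item If $P_\infty(\mk)\not\subseteq P(\m_1)+\dots+P(\m_k)$, then every approximation has $c_N=0$ for all large $N$.
\item If $P_\infty(\mk)\subseteq P(\m_1)+\dots+P(\m_k)$, then there is an approximation with $c_N>0$ for all large $N$ and
\[
\lim_{N\to\infty}\tfrac1N\log c_N=h(\Pi,\mk)\geq0 .
\]
One can take $\m_{i,N}=N\m_i$ for all $i<k$.
\end{enumerate}
\end{thm}

\begin{ex}
In Example \ref{ex:running} we have
\[
\frac{F_\Pi}{F_\ml}=\frac{t_{1,1}+t_{2,1}+t_{3,1}}{t_{2,1}}\cdot\frac{(t_{1,2}+t_{2,2})^2}{t_{1,2}t_{2,2}}.
\]
The infimum of this function is $4$. So $h(\Pi,\ml)=\log4$, and the best approximations have multiplicities $4^{N+o(N)}$.
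\end{ex}

The work lies in part c). We first turn an inequality between values of polynomials into an inequality between coefficients of their powers. We then turn that into an inequality in $\cR$. The first step is a standard estimate by the method of types.

\begin{lem}\label{lem:types}
Let $G,H$ be non-zero Laurent polynomials with non-negative coefficients such that $G\leq H$ on $\R_{>0}^d$. Then there is $c\in\N$ such that
\[
G^R\preceq(R+1)^c\,H^R\,U^c\qquad\text{for all }R\geq1.
\]
\end{lem}

\begin{proof}
Write $H=\sum_{i=1}^mh_it^{\beta_i}$ with $h_i>0$. For a probability vector $q=(q_1,\dots,q_m)$ put $E(q)=\sum_iq_i\log(h_i/q_i)$. The Gibbs variational formula reads
\[
\log H(e^s)=\max_q\Bigl(E(q)+\bigl\langle s,\textstyle\sum_iq_i\beta_i\bigr\rangle\Bigr).
\]
Let $g>0$ be the coefficient of $t^\alpha$ in $G^R$. Then $g\leq H(t)^Rt^{-\alpha}$ for all positive $t$, so
\[
\tfrac1R\log g\leq\inf_s\max_q\Bigl(E(q)+\bigl\langle s,\textstyle\sum_iq_i\beta_i-\alpha/R\bigr\rangle\Bigr).
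\]
The expression in brackets is affine in $s$, and it is continuous and concave in $q$ on a compact simplex. By the minimax theorem there is $q$ with $R\sum_iq_i\beta_i=\alpha$ and $g\leq e^{RE(q)}$.

Choose $k_i\in\N$ with $\sum_ik_i=R$ and $|k_i-Rq_i|<1$. Put $q'=(k_i/R)_i$ and $\alpha'=\sum_ik_i\beta_i$. The coefficient of $t^{\alpha'}$ in $H^R$ is at least
\[
\binom{R}{k_1,\dots,k_m}\prod_ih_i^{k_i}\geq(R+1)^{-m}e^{RE(q')}.
\]
On $[0,1]$ the function $x\log x$ changes by at most $(1+\log R)/R$ over an interval of length $1/R$. Hence $R\,|E(q')-E(q)|\leq m(1+\log R)+\sum_i|\log h_i|$. So the coefficient of $t^{\alpha'}$ in $H^R$ is at least $(R+1)^{-c}g$, once $c$ is large in terms of $H$.

Finally, $\|\alpha-\alpha'\|_\infty\leq\sum_i\|\beta_i\|_\infty$. If $c$ also exceeds this number, then $t^{\alpha-\alpha'}$ has coefficient at least $1$ in $U^c$, and the lemma follows.
\end{proof}

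The second step needs an auxiliary factor. The point of the next lemma is that a single factor serves for all powers.

\begin{lem}\label{lem:catalyst}
Let $A,B\in\cR$ with $A,B\geq0$ and $F_A\preceq F_B$. Then there is $\gamma\in\Gamma$ such that $T_\gamma A^j\leq T_\gamma B^j$ for all $j\geq0$.
\end{lem}

\begin{proof}
Write $F_B-F_A=\sum_\alpha b_\alpha t^\alpha$ with $b_\alpha>0$, and choose $\gamma\in\Gamma$ such that all $\gamma+\alpha$ lie in $\Gamma$. By Lemma \ref{lem:monomial},
\[
T_\gamma(B-A)=\sum_\alpha b_\alpha T_{\gamma+\alpha}\geq0.
\]
Multiplying by $\sum_{i=0}^{j-1}A^iB^{j-1-i}\geq0$ gives $T_\gamma(B^j-A^j)\geq0$.
\end{proof}

We can now prove the lower bound. At this stage $\Pi$ is arbitrary.

\begin{prop}\label{prop:lower}
Let $\Pi$ be any representation and let $\mk$ be a multisegment with $P_\infty(\mk)\subseteq P(\Pi)$. Then there are multisegments $\mk_N$ and $\mb_N$ with $\mk_N/N\to\mk$ and $\mb_N/N\to0$ such that
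\[
\lim_{N\to\infty}\tfrac1N\log\bigl[\Pi^NZ(\mb_N):Z(\mk_N)\bigr]=h(\Pi,\mk)\geq0.
\]
\end{prop}

\begin{proof}
Put $h=h(\Pi,\mk)$, which is finite by Lemma \ref{lem:limit} b). Fix a constituent $Z(\mathfrak p)$ of $\Pi$. Fix $\gamma_0\in\Gamma$ with $\gamma_0+\{-1,0,1\}^d\subseteq\Gamma$, and put
\[
Y=\sum_{\beta\in\{-1,0,1\}^d}T_{\gamma_0+\beta},\qquad C=|\mt_{\gamma_0}|+d .
\]
Then $F_Y=t^{\gamma_0}U$, and each constituent of $Y$ has total length at most $C$.

Let $\delta>0$. Choose $M\geq1/\delta$ as in Lemma \ref{lem:limit} c), and put $m=\lceil\delta M\rceil\leq2\delta M$. By the definition of $h$,
\[
e^{Mh}F_{M\mk}\leq e^{Mh+M\ell_\mk}\,U^m\leq F_\Pi^M\,U^m\qquad\text{on }\R_{>0}^d .
\]
By Lemma \ref{lem:types} there is $c$ such that, for all $R\geq1$,
\[
e^{MRh}F_{MR\mk}\preceq e^{MRh}F_{M\mk}^R\preceq(R+1)^cF_\Pi^{MR}\,U^{mR+c}.
\]
Put $L=MR$ and $K=mR+c$, and fix $R$ so large that $K\leq3\delta L$ and $(R+1)^c\leq e^{\delta L}$. Multiplying by $t^{K\gamma_0}$, we see that
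\[
A=e^{L(h-\delta)}Z(L\mk)\,T_{K\gamma_0}\qquad\text{and}\qquad B=\Pi^LY^K
\]
satisfy $F_A\preceq F_B$. Let $\gamma$ be given by Lemma \ref{lem:catalyst}.

For any $N$, write $N=jL+r$ with $0\leq r<L$, and put
\[
\mk_N=jL\mk+jK\mt_{\gamma_0}+\mt_\gamma+r\mathfrak p .
\]
By Theorem \ref{thm:facts} b) and the choice of $\gamma$,
\[
e^{jL(h-\delta)}Z(\mk_N)\leq\Pi^rT_\gamma A^j\leq\Pi^rT_\gamma B^j=\Pi^N\,T_\gamma Y^{jK}.
\]
The element $T_\gamma Y^{jK}$ is a sum of $3^{djK}$ irreducible representations, each of total length at most $|\mt_\gamma|+CjK$. So one of them, say $Z(\mb_N)$, satisfies
\[
\bigl[\Pi^NZ(\mb_N):Z(\mk_N)\bigr]\geq3^{-djK}e^{jL(h-\delta)}.
\]
We have $jK\leq3\delta N$, while $\gamma$ and $L$ do not depend on $N$. Therefore, for all large $N$,
\[
\|\mk_N-N\mk\|_1\leq4C\delta N,\qquad|\mb_N|\leq4C\delta N,
\]
and
\[
\tfrac1N\log\bigl[\Pi^NZ(\mb_N):Z(\mk_N)\bigr]\geq h-(2+3d\log3)\delta .
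\]
The constant $C$ does not depend on $\delta$. Letting $\delta$ tend to $0$ slowly with $N$, we obtain sequences with $\mk_N/N\to\mk$ and $\mb_N/N\to0$ for which the lower limit is at least $h$.

For the reverse inequality, fix a positive $t$. The multiplicity is at most $F_\Pi(t)^NF_{\mb_N}(t)/F_{\mk_N}(t)$. By Lemma \ref{lem:limit} a), the upper limit is at most $\log F_\Pi(t)-\ell_\mk(t)$, and hence at most $h$.

Since the limit is finite, the multiplicities are positive integers for large $N$. Thus $h\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every positive $t$ we have $c_NF_{\mk_N}(t)\leq\prod_iF_{\m_{i,N}}(t)$. By Lemma \ref{lem:limit} a),
\[
\limsup\tfrac1N\log c_N\leq\sum_i\ell_{\m_i}(t)-\ell_\mk(t)=\log F_\Pi(t)-\ell_\mk(t),
\]
where the equality uses $\square$-irreducibility. This proves a). Since $P(\Pi)=P(\m_1)+\dots+P(\m_k)$, part b) follows from a) and Lemma \ref{lem:limit} b).

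For c), take $\mk_N$ and $\mb_N$ from Proposition \ref{prop:lower}. Apply Lemma \ref{lem:absorb} to $Z(\m_k)$ and $\mb_N$, with $r_N=c|\mb_N|=o(N)$. For large $N$ it writes $Z(\m_k)^NZ(\mb_N)$ as a sum of irreducible representations
\[
Z\bigl((N-r_N)\m_k+\me\bigr)\qquad\text{with}\qquad|\me|=r_N|\m_k|+|\mb_N|=o(N).
\]
By \eqref{eq:length} this sum has at most $n^{|\me|}=e^{o(N)}$ terms, counted with multiplicity. So one term, say $Z(\m_{k,N})$, satisfies
\[
\bigl[Z(N\m_1)\cdots Z(N\m_{k-1})Z(\m_{k,N}):Z(\mk_N)\bigr]\geq e^{-o(N)}\bigl[\Pi^NZ(\mb_N):Z(\mk_N)\bigr].
\]
We have $\m_{k,N}/N\to\m_k$. Together with a) and Proposition \ref{prop:lower}, this proves c).
\end{proof}

If one asks only for occurrence, the perturbation can often be kept bounded. The following applies in particular to every $\square$-irreducible $Z(\mk)$ that satisfies \eqref{eq:inclusion}.

\begin{prop}\label{prop:bounded}
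In the situation of Theorem \ref{thm:main}, assume that $P(\mk)\subseteq P(\Pi)$. Then there is an approximation with $c_N>0$ for all large $N$ in which $\mk_N-N\mk$ and all $\m_{i,N}-N\m_i$ are bounded.
\end{prop}

\begin{proof}
Put $P=P(\Pi)$ and $S=dP\cap\Z^d$. By Carath\'eodory's theorem, a lattice point $\beta\in(d+1)P$ has the form $\sum_{i=0}^d\lambda_iv_i$, with vertices $v_i$ of $P$ and coefficients $\lambda_i\geq0$ of sum $d+1$. Some $\lambda_i$ is at least $1$, and then $\beta\in v_i+S$.

Choose $\gamma\in\Gamma$ such that $\gamma+\beta\in\Gamma$ for all lattice points $\beta$ of $dP$ and of $(d+1)P$. Put $W=\sum_{\beta\in S}T_{\gamma+\beta}$. By Lemma \ref{lem:monomial}, the constituents of $\Pi W$ are exactly the $T_{\gamma+\beta}$ with $\beta\in(d+1)P\cap\Z^d$. The constituents of $Z(\mk)W$ are among these.

Hence $Z(\mk)W\leq C\,\Pi W$ for some $C>0$, and by induction $Z(\mk)^NW\leq C^N\Pi^NW$. Fix $\beta_0\in S$ and put $\mk_N=N\mk+\mt_{\gamma+\beta_0}$. Then $Z(\mk_N)$ occurs in $\Pi^NT_{\gamma+\beta}$ for some $\beta\in S$. Now absorb $T_{\gamma+\beta}$ into the last factor by Lemma \ref{lem:absorb}.
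\end{proof}

\section{Relation to RSK and to Horn's Problem}\label{sec:appl}

\subsection{Products of Ladders}

The RSK-standard module of a multisegment is a product $Z(\ml_k)\times\dots\times Z(\ml_1)$ of ladder representations \cite{GL21}, so Theorem \ref{thm:main} applies to it. By Lemma \ref{lem:tableaux}, the polytope on the right of \eqref{eq:inclusion} is the convex hull of the total weights of $k$-tuples of tableaux of shapes $\ml_1,\dots,\ml_k$. If $Z(\mk)$ is itself a product of ladder representations, then it is $\square$-irreducible by Theorem \ref{thm:kkko}, and the left-hand side has the same description. In this case \eqref{eq:inclusion} is a finite statement about tableaux.

When all products of ladders are considered together, the perturbation can be removed in the interior of the resulting cone. More generally, fix irreducible representations $\pi_1,\dots,\pi_k$ that include the $n$ cuspidal representations $Z([c,c])$. For $\mathbf a\in\N^k$ put
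\[
\pi^{\mathbf a}=\pi_1^{a_1}\cdots\pi_k^{a_k},\qquad c(\mathbf a,\mk)=[\pi^{\mathbf a}:Z(\mk)].
\]
Theorem \ref{thm:facts} b) gives $c(p+p')\geq c(p)c(p')$ for $p,p'\in\N^k\times\N^d$. So the points with $c(p)>0$ form a semigroup $\mathcal S$. Let $\mathcal H$ be the closed convex cone that it spans.

\begin{thm}\label{thm:cone}
Let $p=(\mathbf a,\mk)\in\N^k\times\N^d$.
\begin{enumerate}[a)]
\item We have $p\in\mathcal H$ if and only if $P_\infty(\mk)\subseteq a_1P(\pi_1)+\dots+a_kP(\pi_k)$.
\item If $p$ lies in the relative interior of $\mathcal H$, then $Z(N\mk)$ occurs in $\pi^{N\mathbf a}$ for infinitely many $N$. Along these $N$,
\[
\lim\tfrac1N\log\bigl[\pi^{N\mathbf a}:Z(N\mk)\bigr]=h(\pi^{\mathbf a},\mk).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $h=h(\pi^{\mathbf a},\mk)$.

a) If $p\in\mathcal H$, there are $(\mathbf a_j,\mk_j)\in\mathcal S$ and $N_j\to\infty$ with $(\mathbf a_j,\mk_j)/N_j\to p$. For positive $t$ we have $F_{\mk_j}(t)\leq F_{\pi^{\mathbf a_j}}(t)$. Lemma \ref{lem:limit} a) gives $h\geq0$, and Lemma \ref{lem:limit} b) gives the inclusion.

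Conversely, assume the inclusion and apply Proposition \ref{prop:lower} to $\pi^{\mathbf a}$. Replace $Z(\mb_N)$ by a product of $|\mb_N|$ cuspidal representations that contains it. This yields points $p_N\in\mathcal S$, for large $N$, with
\begin{equation}\label{eq:pN}
p_N/N\to p\qquad\text{and}\qquad\liminf\tfrac1N\log c(p_N)\geq h\geq0.
\end{equation}
In particular $p\in\mathcal H$.

b) There is a finite subset $\mathcal S_0\subseteq\mathcal S$ whose cone is a neighbourhood of $p$ in the linear span of $\mathcal S$. Let $\varepsilon>0$ and put $N'=\lceil(1+\varepsilon)N\rceil$. Since $(N'p-p_N)/N\to\varepsilon p$, the lattice point $N'p-p_N$ lies in this cone for large $N$. So $j(N'p-p_N)\in\mathcal S$ for some $j\geq1$, and therefore
\[
c(jN'p)\geq c(p_N)^j>0.
\]
By \eqref{eq:pN}, we get $\sup_N\frac1N\log c(Np)\geq h/(1+\varepsilon)$ for every $\varepsilon>0$.

On the other hand $F_{N\mk}\geq e^{N\ell_\mk}$, so $\frac1N\log c(Np)\leq h$ for all $N$. Thus the supremum is $h$. By Fekete's lemma it is the limit along the semigroup of those $N$ with $c(Np)>0$.
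\end{proof}

\begin{rmk}
If the $\pi_i$ are the representations $Z([a,b])$, then the $\pi^{\mathbf a}$ are Zelevinsky's standard modules. Their multiplicities are values at $1$ of Kazhdan--Lusztig polynomials of symmetric groups. Part b) gives the exponential growth rate of these values along every rational interior ray.
\end{rmk}

\subsection{Horn-Type Inequalities}\label{sec:horn}

We finally express \eqref{eq:inclusion} in terms of linear algebra, following the conventions of \cite[\S2]{LM25}.

A \emph{module} is a finite-dimensional module over the preprojective algebra of type $A_n$. That is, it is a graded vector space $w=w_1\oplus\dots\oplus w_n$ with commuting operators $X_+$ and $X_-$ of degrees $1$ and $-1$. The modules on which $X_+$ has graded Jordan type $\m$ are dense in an irreducible component $C_\m$ of the variety of modules.

Let $\hom(\n,\m)$ be the minimum of $\dim\Hom(w,x)$ over $w\in C_\n$ and $x\in C_\m$. We call $\m$ \emph{rigid} if $C_\m$ contains a module $x$ with $\Ext^1(x,x)=0$. The orbit of $x$ is then dense in $C_\m$. Ladders are rigid. The multisegment $\m*\n$ labels the component that contains a generic extension
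\begin{equation}\label{eq:ext}
0\to w\to z\to x\to0,\qquad w\in C_\n,\quad x\in C_\m,
\end{equation}
as a generic point \cite{AL25}.

\begin{thm}\label{thm:horn}
Let $\m_1,\dots,\m_k$ be rigid, and let $\mk$ be a multisegment with $|\mk|=\sum_i|\m_i|$. Consider the inequalities
\begin{equation}\label{eq:horn}
\hom(\n,\mk)\leq\sum_{i=1}^k\hom(\n,\m_i)\qquad\text{for all multisegments }\n .
\end{equation}
\begin{enumerate}[a)]
\item If \eqref{eq:horn} holds, then $P(\mk)\subseteq\sum_iP(\m_i)$. Hence there is an approximation with bounded perturbations and $c_N>0$ for all large $N$.
\item If $\mk$ is rigid and some approximation has $c_N>0$ for infinitely many $N$, then \eqref{eq:horn} holds.
\end{enumerate}
\end{thm}

The proof uses the quantum deformation of $\cR$. Lusztig's restriction functor defines an associative product $\star$ on the free $\Z[v^{\pm1}]$-module with basis $Z(\m)$. Its structure constants lie in $\N[v^{\pm1}]$ and specialise at $v=1$ to those of $\cR$. We normalise it so that, in the notation of \cite[Theorem 2.1]{Dro26b}, the coefficient of $\sigma$ in $\pi_1\star\pi_2$ is $\sum_jm_j(\sigma)v^{j+\langle\mathbf d_2,\mathbf d_1\rangle}$. Let $\lambda(\n,\m)$ be the largest exponent of $v$ in $Z(\n)\star Z(\m)$.

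\begin{thm}[{\cite{Dro26a}, \cite[Theorems 1, 2.1 and 2.2]{Dro26b}}]\label{thm:droschl}
\leavevmode
\begin{enumerate}[a)]
\item The number $\lambda(\n,\m)$ is the order of the pole of the standard intertwining operator from $Z(\n)\times Z(\m)$ to $Z(\m)\times Z(\n)$. It is at most $\hom(\n,\m)$.
\item If $\m$ is rigid, then $Z(\m)$ is $\square$-irreducible and $\lambda(\n,\m)=\hom(\n,\m)$. Moreover, $v^{\lambda(\n,\m)}Z(\m*\n)$ occurs in $Z(\n)\star Z(\m)$.
\end{enumerate}
\end{thm}

Intertwining operators are functorial, and the operator for a product is the composite of those for its factors. So a) gives the familiar inequality
\begin{equation}\label{eq:subadd}
\lambda(\n,\me)\leq\sum_j\lambda(\n,\me_j)\qquad\text{whenever }Z(\me)\leq\prod_jZ(\me_j).
\end{equation}

For a multisegment $\n$, define a linear form $\theta_\n$ on $\R^d$ by its values on the basis $\epsilon_{k,a}$:
\[
\theta_\n(\epsilon_{k,a})=\#\bigl\{[b,e]\text{ in }\n\colon a-k<b\leq n-k+1\leq e\bigr\},
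\]
where segments are counted with multiplicity. Let $\mf$ be the sum of all $d$ segments.

\begin{lem}\label{lem:theta}
\leavevmode
\begin{enumerate}[a)]
\item The form $\theta_\mf$ is the sum of the coordinates. Every integral linear form on $\R^d$ equals $\theta_\n-R\theta_\mf$ for some multisegment $\n$ and some $R\in\N$.
\item For $\gamma\in\Gamma$, a union-intersection in $\n$ does not increase $\theta_\n(\gamma)$.
\item For $\gamma\in\Gamma$, the multisegment $\mt_\gamma$ is rigid and $\lambda(\n,\mt_\gamma)=\hom(\n,\mt_\gamma)=\theta_\n(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=a-k+1$ and $q=n-k+1$. Then $[p,q]$ runs over all segments, and $\theta_\n(\epsilon_{k,a})$ counts the segments $[b,e]$ of $\n$ with $p\leq b\leq q\leq e$.

a) We have $\theta_\mf(\epsilon_{k,a})=k(q-p+1)=|\mt_{k,a}|$, which is the sum of the coordinates of $\epsilon_{k,a}$. Taking differences first in $p$ and then in $q$ recovers the multiplicity of $[p,q]$ in $\n$. So $\n\mapsto\theta_\n$ extends to an isomorphism from $\Z^d$ onto the lattice of integral forms. Adding a large multiple of $\mf$ makes any element of $\Z^d$ a multisegment.

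b) The count is the number of segments containing $q$, minus the number containing $[p-1,q]$. Union-intersection preserves the first number and does not decrease the second.

c) By \cite[\S2.5.1]{LM25}, the rigid module $y_{k,a}$ of $\mt_{k,a}$ is the kernel of $X_+^{q-p+1}$ on the injective hull of the simple module at $q$. So $\Hom(w,y_{k,a})$ is dual to the degree $q$ part of $w/X_+^{q-p+1}w$. If $X_+$ has Jordan type $\n$ on $w$, this space has dimension $\theta_\n(\epsilon_{k,a})$.

The product of any two of the $Z(\mt_{k,a})$ is irreducible by Lemma \ref{lem:monomial}. For ladders this means that there are no extensions between their rigid modules (\cite[Theorem 6.5]{LM25} and \cite[Proposition 6.1]{AL25}). So $\mt_\gamma$ is rigid, and its rigid module is a direct sum of the $y_{k,a}$. The claim follows by additivity and Theorem \ref{thm:droschl} b).
\end{proof}

The next lemma relates the support function of $P(\m)$ to Hom spaces. Statements of this kind are due to Fei \cite{Fei23} for modules over finite-dimensional algebras and to Cao \cite{Cao23} for cluster monomials.

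\begin{lem}\label{lem:support}
For every multisegment $\m$ there is a constant $C$ such that, for all $\n$,
\[
\max_{P(\m)}\theta_\n\leq\hom(\n,\m)+C .
\]
If $\m$ is rigid, $C$ can be chosen so that also $\hom(\n,\m)\leq\max_{P(\m)}\theta_\n+C$.
\end{lem}

\begin{proof}
Choose $\gamma\in\Gamma$ with $\gamma+\alpha\in\Gamma$ for all exponents $\alpha$ of $F_\m$. Let $D$ be the largest exponent of $v$ in $Z(\n)\star Z(\m)\star T_\gamma$. We compute $D$ in two ways. No cancellation occurs, because all structure constants are non-negative.

By Lemma \ref{lem:monomial}, we have $Z(\m)\star T_\gamma=\sum_\alpha c_\alpha(v)T_{\gamma+\alpha}$, where $\alpha$ runs over the exponents of $F_\m$ and all $c_\alpha$ are non-zero. Lemma \ref{lem:theta} c) gives
\[
D=\max_\alpha\bigl(\deg c_\alpha+\theta_\n(\gamma+\alpha)\bigr).
\]
So $D-\theta_\n(\gamma)$ differs from $\max_{P(\m)}\theta_\n$ by an amount that is bounded independently of $\n$.

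Now write $Z(\n)\star Z(\m)=\sum_\me c'_\me(v)Z(\me)$ with all $c'_\me\neq0$. Then
\[
D=\max_\me\bigl(\deg c'_\me+\theta_\me(\gamma)\bigr).
\]
Each $\me$ arises from $\n+\m$ by union-intersections. By Lemma \ref{lem:theta} b) and Theorem \ref{thm:droschl} a),
\[
D\leq\hom(\n,\m)+\theta_\n(\gamma)+\theta_\m(\gamma).
\]
This proves the first claim.

If $\m$ is rigid, the term $\me=\m*\n$ gives $D\geq\hom(\n,\m)+\theta_{\m*\n}(\gamma)$. Let $x$ and $y$ be the rigid modules of $\m$ and $\mt_\gamma$. Applying $\Hom(-,y)$ to \eqref{eq:ext} shows that
\[
\theta_{\m*\n}(\gamma)\geq\theta_\n(\gamma)-\dim\Ext^1(x,y).
\]
The last term does not depend on $\n$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
The $Z(\m_i)$ are $\square$-irreducible by Theorem \ref{thm:droschl} b). Let $\Pi$ be their product.

a) By \eqref{eq:horn} and Lemma \ref{lem:support}, there is a constant $C$ with
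\[
\max_{P(\mk)}\theta_\n\leq\max_{P(\Pi)}\theta_\n+C\qquad\text{for all }\n.
\]
Replacing $\n$ by $N\n$ and letting $N\to\infty$ removes $C$. The form $\theta_\mf$ is constant, equal to $|\mk|$, on both polytopes. By Lemma \ref{lem:theta} a), the inequality therefore holds for every integral linear form. Hence $P(\mk)\subseteq P(\Pi)$, and Proposition \ref{prop:bounded} applies.

b) By Theorem \ref{thm:main} b) we have $P_\infty(\mk)\subseteq P(\Pi)$. Take $\mk_N$ and $\mb_N$ from Proposition \ref{prop:lower}. Choose $r_N=o(N)$ such that $\me_N=N\mk+r_N\mf-\mk_N$ is a multisegment. Then $|\me_N|=o(N)$, and for large $N$,
\[
Z(N\mk+r_N\mf)\leq Z(\mk_N)Z(\me_N)\leq\Pi^NZ(\mb_N)Z(\me_N).
\]
The multisegment $\mf$ belongs to the direct sum of the indecomposable projective modules, which are also injective. So $N\mk+r_N\mf$ is rigid, and its rigid module has $N$ copies of that of $\mk$ as a direct summand. By Theorem \ref{thm:droschl} and \eqref{eq:subadd},
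\[
N\hom(\n,\mk)\leq\lambda(\n,N\mk+r_N\mf)\leq N\sum_i\hom(\n,\m_i)+|\n|\bigl(|\mb_N|+|\me_N|\bigr).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{cor}
Let $\m_1,\dots,\m_k$ be rigid, with rigid modules $x_1,\dots,x_k$. Let $C_\mk$ be any irreducible component that contains $x_1\oplus\dots\oplus x_k$. Then for all large $N$ there are $\mk_N=N\mk+O(1)$ and $\m_{i,N}=N\m_i+O(1)$ such that $Z(\mk_N)$ is a subquotient of $Z(\m_{1,N})\times\dots\times Z(\m_{k,N})$.
\end{cor}

\begin{proof}
Choose $w\in C_\n$ generic, so that $\dim\Hom(w,x_i)=\hom(\n,\m_i)$ for all $i$. Since $\hom(\n,\mk)$ is a minimum over $C_\n\times C_\mk$, it is at most $\dim\Hom(w,x_1\oplus\dots\oplus x_k)$. So \eqref{eq:horn} holds.
\end{proof}

\begin{rmk}
Two questions remain open here. The first is whether finitely many of the inequalities \eqref{eq:horn} suffice for given $\m_1,\dots,\m_k$. The second is whether the perturbation of the last factor in Theorem \ref{thm:main} c) can always be avoided.
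\end{rmk}

\begin{thebibliography}{KKKO18}

\bibitem[AL25]{AL25} A. Aizenbud and E. Lapid, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties I: definition and properties}, arXiv:2103.12027.

\bibitem[BFZ96]{BFZ96} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. 122 (1996).

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[Cao23]{Cao23} P. Cao, \emph{$F$-invariant in cluster algebras}, preprint (2023).

\bibitem[Dro26a]{Dro26a} J. Droschl, \emph{Generalized Jantzen filtration, hyperbolic restriction, and characteristic cycles}, arXiv:2608.29312.

\bibitem[Dro26b]{Dro26b} J. Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

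\bibitem[Fei23]{Fei23} J. Fei, \emph{Tropical $F$-polynomials \& general presentations}, J. London Math. Soc. 107 (2023).

\bibitem[FM24]{FM24} J. B. Fr\'ias-Medina and T. Magee, \emph{Fundamentals of broken line convex geometry}, preprint (2024).

\bibitem[FR26]{FR26} I. Fischer and M. Reibnegger, \emph{A mixed Robinson--Schensted--Knuth construction in the representation theory of $\GL_n$ over local non-Archimedean fields}, arXiv:2608.27173.

\bibitem[Fri23]{Fri23} T. Fritz, \emph{Abstract Vergleichsstellens\"atze for preordered semifields and semirings I}, SIAM J. Appl. Algebra Geom. 7 (2023).

\bibitem[Fri24]{Fri24} T. Fritz, \emph{Asymptotic and catalytic containment of representations of $\mathrm{SU}(n)$}, Algebr. Comb. 7 (2024).

\bibitem[GL21]{GL21} M. Gurevich and E. Lapid, \emph{Robinson--Schensted--Knuth correspondence in the representation theory of the general linear group over a non-archimedean local field}, Represent. Theory 25 (2021).

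\bibitem[Gur21]{Gur21} M. Gurevich, \emph{Quantum invariants for decomposition problems in type A rings of representations}, J. Combin. Theory Ser. A 180 (2021).

\bibitem[HL10]{HL10} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[KKKO18]{KKKO18} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Kly98]{Kly98} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998).

\bibitem[KT99]{KT99} A. Knutson and T. Tao, \emph{The honeycomb model of $\GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999).

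\bibitem[LM14]{LM14} E. Lapid and A. M\'inguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. 136 (2014).

\bibitem[LM18]{LM18} E. Lapid and A. M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. 339 (2018).

\bibitem[LM25]{LM25} E. Lapid and A. M\'inguez, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties II: applications and conjectures for representations of $\GL_n$ over a non-archimedean local field}, arXiv:2111.05162.

\bibitem[LM26]{LM26} E. Lapid and A. M\'inguez, \emph{Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties in type $A$}, arXiv:2610.26764.

\bibitem[LNT03]{LNT03} B. Leclerc, M. Nazarov and J.-Y. Thibon, \emph{Induced representations of affine Hecke algebras and canonical bases of quantum groups}, in: Studies in Memory of Issai Schur, Progr. Math. 210 (2003).

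\bibitem[Lus94]{Lus94} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie Theory and Geometry, Progr. Math. 123 (1994).

\bibitem[Str88]{Str88} V. Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. 384 (1988).

\bibitem[Zel80]{Zel80} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}
\end{document}
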